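\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Log}{Log}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

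\title{The fifth Ising integral and Eichler integrals at CM points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ising-class integrals $C_n$ of Bailey, Borwein and Crandall have been known in closed form only for $n\le 4$. We evaluate $C_5$, which is a rational multiple of the four-loop equal-mass vacuum banana integral in two dimensions. It is a Chowla--Selberg period of $\Q(\sqrt{-15})$ times a rational linear combination of $\pi^4$ and two CM values of the Maass derivative of an Eichler integral of the weight $6$ Eisenstein series. Together with known results, this determines all odd moments of $K_0^5$.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the case $n=5$ of the integrals
\[
C_n=\frac{4}{n!}\int_{u_1,\dots,u_n>0}\Big(\sum_{j=1}^n (u_j+u_j^{-1})\Big)^{-2}\frac{du_1}{u_1}\cdots\frac{du_n}{u_n},
\]
which Bailey, Borwein and Crandall \cite{BBC} introduced in connection with the susceptibility of the Ising model. In terms of the Bessel moments $c_{n,m}=\int_0^\infty y^mK_0(y)^n\,dy$ one has $C_n=2^nc_{n,1}/n!$, and $2^{n-1}c_{n,1}$ is the vacuum banana integral with $n-1$ loops. It is shown in \cite{BBC} that
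\[
C_1=2,\qquad C_2=1,\qquad C_3=L(\chi_{-3},2),\qquad C_4=\tfrac{7}{12}\zeta(3).
\]
The next value was computed there to $500$ digits, but it has not been identified. Only integral representations \cite{BBBG} and multiple hypergeometric series \cite{APS,GMS} have been given for it.

More is known about the neighbouring integrals. The moment $\int_0^\infty yI_0K_0^4\,dy$ was evaluated by Bloch, Kerr and Vanhove \cite{BKV} and Samart \cite{Sam}. It equals $\pi^3\Omega/(8\sqrt{15})$, where
\[
\Omega=\frac{\Gamma(\frac1{15})\Gamma(\frac2{15})\Gamma(\frac4{15})\Gamma(\frac8{15})}{10\sqrt3\,\pi^3}.
\]
The strongest evaluation so far that involves $C_5$ is the Broadhurst--Mellit formula
\begin{equation}\label{E:BM}
c_{5,1}\int_0^\infty y^3I_0^2K_0^3\,dy-c_{5,3}\int_0^\infty yI_0^2K_0^3\,dy=\frac{45}{8\pi^2}L(f_{15},4),
\end{equation}
in which $f_{15}=\eta^3(3\tau)\eta^3(5\tau)+\eta^3(\tau)\eta^3(15\tau)$. Zhou \cite{Zh18} showed that \eqref{E:BM} is equivalent to a conjecture of Rodriguez Villegas on Mahler measures, and that conjecture has recently been proved by Brunault and Wang (see \cite[\S1]{Zh26}). Formula \eqref{E:BM} is one relation between two unknown moments, so it determines neither. Our main result determines $c_{5,1}$ itself.

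For $\tau$ in the upper half-plane, let $q=e^{2\pi i\tau}$ and
\[
H(\tau)=\frac{\zeta(5)}{2\pi\Im\tau}+\sum_{n\ge1}\sigma_{-5}(n)\Big(n+\frac1{\pi\Im\tau}\Big)q^n,\qquad \sigma_{-5}(n)=\sum_{d\mid n}d^{-5}.
\]
This is the Maass derivative of the Eichler integral $\zeta(5)/2+\sum\sigma_{-5}(n)q^n$.

\begin{theorem}\label{T:main}
We have
\[
C_5=\Omega\left(\frac{73\pi^4}{15120}+\frac34H\Big(\frac{3+\sqrt{-15}}6\Big)-\frac14H\Big(\frac{3+\sqrt{-15}}2\Big)\right).
\]
\end{theorem}

The proof does not use \eqref{E:BM}. Combining the two formulas, we get the remaining odd moments.

\begin{corollary}\label{C:main}
We have
\[
c_{5,3}=\Big(13+\frac{96}{\pi^2\Omega^2}\Big)\frac{C_5}{15}-\frac{90}{\pi^4\Omega}L(f_{15},4),
\]
and every $c_{5,2m+1}$ is a rational linear combination of $1$, $C_5$ and $c_{5,3}$.
\end{corollary}

In Section~\ref{S:mod} we write $C_5$ as a double iterated integral of Eisenstein series at a CM point. Section~\ref{S:sums} introduces sums over lattices of rank four which represent such integrals. In Section~\ref{S:CM} we show that, at the CM point, these sums satisfy a four-term relation whose defect involves $H$. In Section~\ref{S:main} we deduce Theorem~\ref{T:main} up to an integer multiple of $4\pi^4\Omega/(15N)$, with an explicit $N<3\cdot10^{23}$. A numerical evaluation to $25$ decimals then shows that the integer is zero.

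The partial fraction method that we use is modelled on Sczech's Eisenstein cocycle \cite{Scz}. Levin \cite{Lev} used complex multiplication to relate dilogarithms to Kronecker double series, and our four-term relation may be viewed as a holomorphic, higher weight relative of his result; see also Goncharov \cite{Gon}. The differential equation in Lemma~\ref{L:I} is of the kind familiar from elliptic multiple zeta values \cite{Enr}.

\section{A modular expression for $C_5$}\label{S:mod}
Throughout, $\delta=\sqrt{-15}$, $K=\Q(\delta)$, $\cO$ is the ring of integers of $K$, and
\[
x=\frac{3+\delta}6,\qquad \tau_1=\frac x4,\qquad u=-\frac{x}{\bar x}=\frac{1-\delta}4,\qquad H^-=H(x)-\frac13H(3x).
\]
Thus $x+\bar x=1$, $x\bar x=2/3$, $x^2=-2u/3$ and $u+u^{-1}=1/2$. We write $\e(y)=e^{2\pi iy}$, $U=2\pi i\tau$ and $D=d/dU$. Let
\begin{gather*}
t=-\Big(\frac{\eta(\tau)\eta(3\tau)}{\eta(2\tau)\eta(6\tau)}\Big)^6,\qquad \varpi=\frac{(\eta(2\tau)\eta(6\tau))^4}{(\eta(\tau)\eta(3\tau))^2},\\
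\rho=-6\sum_{n\ge1}\big(\log(1+q^n)+\log(1+q^{3n})\big),\\
\cE=\tfrac15\big(-E_4(\tau)+16E_4(2\tau)+9E_4(3\tau)-144E_4(6\tau)\big),
\end{gather*}
and let $S=16\zeta(3)+O(q)$ be the power series in $q$ with $D^3S=\cE+24$.

We need the following facts about the operator
\[
\mathcal L=t^2(t-4)(t-16)\frac{d^3}{dt^3}+6t(t^2-15t+32)\frac{d^2}{dt^2}+(7t^2-68t+64)\frac d{dt}+t-4 .
\]
By \cite[\S2.3]{BKV}, one has $\mathcal L(\varpi\Phi)=-24\,\cE^{-1}D^3\Phi$ for every function $\Phi$, and the three-loop banana integral equals $\varpi\cdot(S-4U^3)$. Its evaluation at $t=1$ in \cite[\S2.5]{BKV} and \cite[\S4]{Sam}, which is stated there at the point $-\bar\tau_1$, gives
\begin{equation}\label{E:CM}
t(\tau_1)=1,\qquad \varpi(\tau_1)=\frac{\Omega}{2u},\qquad (S-4U^3)(\tau_1)=\frac{2u\pi^3}{\sqrt{15}}.
\end{equation}

\begin{proposition}\label{P:mod}
Let $\Psi$ be the power series in $q$ without constant term such that
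\begin{equation}\label{E:Psi}
D^3\Big(\Psi-\frac{S(\rho-2U)}{32}-\frac{U^4}{16}\Big)=-\frac{\cE(\rho-U)}{16}.
\end{equation}
Then
\[
\frac{c_{5,1}}{\Omega}=\frac{71\pi^4}{3840}-\frac2{\sqrt{15}}\Im\Psi(\tau_1).
\]
\end{proposition}

\begin{proof}
The function $J(t)=\int_0^\infty yK_0(y)^4K_0(\sqrt t\,y)\,dy$ is analytic for $t>0$ and satisfies $\mathcal LJ=\frac32\log t$; see \cite[\S5]{Zh18} or \cite[(2.35)]{Zh26}. The expansion of $K_0$ at the origin and the formula $\int_0^\infty yK_0(y)(y/2)^s\,dy=\Gamma(1+s/2)^2$ give, as $t\to\infty$,
\[
tJ(t)=\frac{\log^4t}{16}+\frac{\pi^2\log^2t}8+\zeta(3)\log t+\frac{7\pi^4}{240}+o(1).
\]
On the line $\Re\tau=1/2$ we have $\log t=\pi i-U+\rho$, and $t\varpi=-1+O(q)$. So $\Phi=J/\varpi$ satisfies $D^3\Phi=-\cE(\pi i-U+\rho)/16$, and the asymptotic formula fixes the constants of integration:
\[
\Phi=\Psi-\frac{S(\rho-2U)}{32}-\frac{U^4}{16}-\frac{\pi i}{16}(S-4U^3)+\frac{\pi^2U^2}4+\frac{\pi^4}{30}.
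\]

Continue this identity down the line to $(3+\sqrt{-3})/6$, then along $|\tau-\frac12|=1/\sqrt{12}$ to $(3+\sqrt{-3})/12$, and then along $|\tau-\frac16|=\frac16$ to $\tau_1$. The function $t$ is invariant under $\Gamma_0(6)$ and the Atkin--Lehner involution at $3$. Hence it is real, and therefore positive, on this path. At $\tau_1$ we have $\rho=U-\pi i$ and $U=\pi ix/2$, so \eqref{E:CM} gives
\[
\frac{2uc_{5,1}}{\Omega}=\Psi(\tau_1)+\pi^4\Big(\frac{u\delta(x-2)}{480}+\frac{x^4}{256}+\frac{x^3}{64}-\frac{x^2}{16}+\frac1{30}\Big).
\]
The proposition is the imaginary part of this equation.
\end{proof}

\section{Some lattice sums of rank two and four}\label{S:sums}
Let $V=\Q^2$, with coordinates $j,k$, and consider the linear form $\lambda=j+k\tau$. For a variable point $\xi\in V\otimes\C$ we put $\alpha=\lambda(\xi)$ and $\beta=k(\xi)$. Differentiation in $\tau$ at fixed $\xi$ is the operator $\nabla=\partial_\tau+\beta\partial_\alpha$.

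At $\tau=\tau_1$ the form $\lambda$ identifies $V$ with $K$. We use this identification to regard ideals as lattices in $V$, whatever the value of $\tau$. The covolume of $\fb$ is $\vol\fb=12\Nm\fb$. Let $\fp=(2,3x)$ and $\fq=(3,3x)$, so that $(x)=\fp\fq^{-1}$. All our ideals are products of powers of
\[
\fp_1=\fp,\qquad \fp_2=\bar\fp,\qquad \fp_3=\fq .
\]
Each of them equals $\gamma\cO$ or $\gamma\fq^{-1}$, where $\gamma\in\Q^\times x^{\Z}$ is unique up to sign. A \emph{test function} is a linear combination of the functions
\[
\mu_\fb=(\vol\fb)1_\fb,\qquad \mu_\fb^-=(\psi-\bar\psi)\mu_\fb,
\]
where $\psi$ is a nontrivial additive character of $\fb/\fq\fb$. The mean value $\kappa$ of a test function is given by $\kappa(\mu_\fb)=1$ and $\kappa(\mu^-_\fb)=0$.

Put $a=1/(\lambda k)$. For a test function $\phi$ and a real linear form $z=z'j+z''k$, let
\[
A(\phi)=\sum_{v\in V}\phi(v)\e(z(v))\,a(v+\xi).
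\]
Every such sum is first read, for generic real $\xi$, as the Fourier series of a distribution in $z$. In this way linear relations between summands carry over to the sums. We then sum over $j$ by means of
\begin{equation}\label{E:cot}
\sum_{j\in\Z}\frac{\e(z'j)}{j+y}=\e(-z'y)(\pi\cot\pi y\pm\pi i),\qquad 0<\pm z'<1 .
\end{equation}
For $z$ outside a locally finite union of hyperplanes, the remaining series converges exponentially and is meromorphic in $\xi$. We always take $z=\varepsilon z^0$, with $z^0$ generic and $\varepsilon\to0^+$. We expand in homogeneous parts with respect to $\xi$, indicate the degree by a subscript, and discard terms that are $O(\varepsilon|\log\varepsilon|^m)$ for some $m$.

Write $A=A^0+A^1$, where $A^0$ is the sum over $k(v)=0$, and put $w=\tau z'-z''$. By \eqref{E:cot},
\begin{equation}\label{E:A1}
A^1(\phi)=\cA(\phi)+2\pi i\,\kappa(\phi)\log(\mp2\pi iw)+r(\phi).
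\end{equation}
Here $r(\phi)$ is the symmetrically summed contribution of the term $\pm\pi i$, and is a power series in $\beta$ alone. The power series $\cA(\phi)$ does not depend on $z$. Its parts of positive degree come from the cotangent, while $\cA_0(\mu_\fb^-)=0$ and
\begin{equation}\label{E:A0}
\cA_0(\mu_\fb)=2\pi i\Big(\log s+2\sum_{n\ge1}\log(1-\e(n\tau'))\Big)
\end{equation}
if $\lambda(\fb)=\omega(\Z+\Z\tau')$ and $k(\fb)=s\Z$ with $\omega,s\in\Q_{>0}$ and $\Im\tau'>0$. Note that $\cA(\phi)$ has the parity of $\phi$, and $r(\phi)$ has the opposite parity. We also put
\[
B(\phi)=-\sum_{k(v)=0,\ v\ne0}\phi(v)\lambda(v+\xi)^{-2},
\]
so that $\nabla A^0(\phi)=B(\phi)-\phi(0)\alpha^{-2}$.

We now pass to rank four. Identify $V^2$ with the set of triples $v=(v_1,v_2,v_3)$ with sum zero, indices being read modulo $3$. We write $\lambda_i,k_i,a_i,\alpha_i,\beta_i$ for the quantities attached to the $i$th component. For $\ba=(n_1,n_2,n_3)\in\{0,1\}^3$, let
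\[
L_\ba=\{v: v_i\in\fp_i^{n_i}\text{ for }i=1,2,3\}.
\]
A lattice is \emph{admissible} if it is of the form $L=\fc L_\ba$, where $\fc$ is a rational multiple of $\fp^m$ or $\fp^m\fq$ with $|m|\le3$.

Put $\mu_L=(\vol L)1_L$. Fix two components, let $\fb,\fb'$ be the corresponding projections of $L$, and let $n$ be the third index. As a function of these two components, $\mu_L$ equals $\mu_\fb\otimes\mu_{\fb'}$ if the $n$th entry of $\ba$ is $0$. Otherwise it equals
\begin{equation}\label{E:dec}
\mu_\fb\otimes\mu_{\fb'}+\frac{(\mu_{\fp_n\fb}-\mu_\fb)\otimes(\mu_{\fp_n\fb'}-\mu_{\fb'})}{\Nm\fp_n-1}+\frac12\mu_\fb^-\otimes\mu_{\fb'}^-,
\end{equation}
where the last term is present only for $n=3$ and is formed with one character of $\fc/\fq\fc$. For two linear maps $p,p'$ on test functions we define
\[
\{p,p'\}=\sum_{i=1}^3\big((p\otimes p')^{i,i+1}-(p\otimes p')^{i,i-1}\big).
\]
The superscript $i,i'$ means that $p\otimes p'$ is applied to $\mu_L$ as a function of $(v_i,v_{i'})$, with the corresponding components of $\xi$ and $z$. This bracket is antisymmetric.

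The following remark will be used repeatedly. The logarithmic terms of \eqref{E:A1} in the positions $i+1$ and $i-1$ are paired with the same even test function $\mu_{v_i(L)}$ in position $i$, and their values of $w$ differ only in sign. So they cancel in the part of degree $2$ of a bracket. By parity, a term $r$ contributes to that part only when it is multiplied by another term of the wrong parity.

Consider the alternating function
\[
f=\frac1{\lambda_2k_2}\Big(\frac1{\lambda_3k_1}-\frac1{\lambda_1k_3}\Big)=\frac{\lambda_2k_1-\lambda_1k_2}{\lambda_1\lambda_2\lambda_3k_1k_2k_3}.
\]
Let $W=\sum_v\mu_L(v)\e(z(v))f(v+\xi)$, and let $W^0$ be the part of this sum in which all $k_i(v)$ vanish. With $\fb_i=v_{i+1}(L\cap\{v_i=0\})$, put
\[
\Pi(p)=-2\sum_{i=1}^3\frac{\vol v_i(L)}{\alpha_i}\int_0^1\big(\partial_\beta\, p(\mu_{\fb_i})\big)(\xi_{i+1}+s\xi_i)\,ds .
\]

\begin{lemma}\label{L:I}
The limit
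\[
I_L=\lim_{\varepsilon\to0^+}\big(W-W^0+\{A^0,A^1\}-\Pi(A^1)\big)_2
\]
exists and is a quadratic form in the $\alpha_i$ and $\beta_i$. Its coefficients are power series in a root of $q$. After setting all $\alpha_i=0$, they have real constant terms. Moreover,
\begin{equation}\label{E:ode}
\nabla I_L=\{\nabla\cA+2B,\cA\}_2 .
\end{equation}
\end{lemma}

\begin{proof}
We split the sum according to the vanishing of the $k_i(v)$.

First take the terms in which no $k_i(v)$ vanishes. Write $z=\sum(z_i'j_i+z_i''k_i)$ and $w_i=\tau z_i'-z_i''$. Since $f$ is alternating, we may assume that $z_1'>z_2'>z_3'$. By \eqref{E:cot}, the sum over the $j_i$ equals $\e(-\sum k_iw_i)F(k)$, up to a factor $1+O(\varepsilon)$ independent of $k$. Here $F$ is independent of $\varepsilon$ and is a power series in a root of $q$, with real constant term.

The sum of $1/(\lambda_1\lambda_2)$ decays exponentially away from the sector $k_1,k_2\le0$, and that of $1/(\lambda_2\lambda_3)$ away from the sector $k_2,k_3\ge0$. Inside their sectors they tend to the same constant, and along the common edge their sum tends to this constant. It follows that $F_2(k)$ is the sum of an absolutely summable function and a constant multiple of
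\[
\frac{\beta_2^2}{k_2^3\max(|k_1|,|k_3|)},\qquad k_1<0<k_3 .
\]
On this cone $|\e(-\sum k_iw_i)|\le e^{-c\varepsilon|k|}$ for some $c>0$. For fixed $k_2$, the last expression is summed over an arithmetic progression whose difference does not depend on $k_2$. This gives a logarithmic term, equal to $k_2^{-3}$ times a quantity independent of $k_2$, and a remainder $O(|k_2|^{-3}\log(2+|k_2|))$ which has a real limit. The logarithmic terms cancel because $\sum_{k_2\neq0}k_2^{-3}=0$.

Next take the terms with $k_2(v)=0\ne k_1(v)$; the other two indices are treated in the same way. In $W+\{A^0,A^1\}$ the summand is
\[
f+a_2(a_3-a_1)=-\frac1{\lambda_2k_1k_3}\Big(\frac1{\lambda_3}-\frac1{\lambda_1}\Big).
\]
The terms with $v_2=0$ combine with the term $i=2$ of $-\Pi(A^1)$ to give
\[
\frac1{\alpha_2}\left(\Big(\frac1{\lambda^{(0)}}+\frac1{\lambda^{(1)}}\Big)\frac1{k^{(0)}k^{(1)}}-2\int_0^1\frac{ds}{\lambda^{(s)}(k^{(s)})^2}\right),
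\]
where $(s)$ denotes evaluation at $v_3+\xi_3+s\xi_2$. This expression is regular at $\alpha_2=0$, and its sum over $j_3$ is exponentially small in $|k_3|\Im\tau$.

The terms with $v_2\ne0$ are regular at $\xi=0$, and they are $O(k_1^{-2})$ after summation over the $j_i$. As $\tau\to i\infty$, the sum of $1/\lambda_1$ or of $1/\lambda_3$ tends to an imaginary constant. What remains is the sum of $\e(z'j_2)/j_2$ over the nonzero points of a coset of a lattice in $\Q$. By \eqref{E:cot}, this has an imaginary limit provided the coset is symmetric about $0$. That is clear when the two components are coupled modulo $\fp$ or $\bar\fp$, or are not coupled. Suppose that they are coupled by $v_1+v_2\in\fq\fc$. Then either all rational points of $\fc$ lie in $\fq\fc$, or the congruence can always be met by changing $j_1$. In both cases it places no restriction on $j_2$, so the coset is symmetric. This proves all assertions except \eqref{E:ode}.

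Partial fractions give
\[
\nabla\frac1{\lambda_1\lambda_2k_2k_3}=\frac{a_2-a_3}{\lambda_1^2}+\frac{a_3}{\lambda_2^2},\qquad \nabla a_i=-\frac1{\lambda_i^2}.
\]
Hence $\nabla W=\{\nabla A,A\}$ and $\nabla W^0=\{\nabla A^0,A^0\}$, and therefore
\[
\nabla\big(W-W^0+\{A^0,A^1\}\big)=\{\nabla A^1+2\nabla A^0,A^1\}.
\]
Since $\nabla A^1$ does not depend on $\beta$, we have $\nabla\partial_\beta A^1=-\partial_\alpha A^1$. So
\[
\nabla\Pi(A^1)=2\sum_i\frac{\vol v_i(L)}{\alpha_i^2}\Big(A^1(\mu_{\fb_i})(\xi_{i+1}+\xi_i)-A^1(\mu_{\fb_i})(\xi_{i+1})\Big),
\]
which is $2\{\nabla A^0-B,A^1\}$. Now \eqref{E:ode} follows from $\nabla r=0$ and the remark preceding the lemma.
\end{proof}

\section{Relations at the CM point}\label{S:CM}
In this section $\tau=\tau_1$. Put $\hat\beta=\beta-12\alpha/\delta$. Multiplication by $\gamma\in K$ acts on $V\otimes\C$ by $(\alpha,\hat\beta)\mapsto(\gamma\alpha,\bar\gamma\hat\beta)$. If $z$ is transported along with it, then $w$ becomes $w/\bar\gamma$.

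We first replace $\cA$ by an equivariant version. Put $\Log(c\bar x^n)=\log|c|+n\log\bar x$ for $c\in\R^\times$. By choosing coset representatives, extend $\Log$ to $\C^\times$ so that $e^{\Log y}=\pm y$ and $\Log(\gamma y)=\Log\gamma+\Log y$ for $\gamma\in\R^\times x^\Z$. Define $\tA=\cA$ on $\mu_\fb$ and $\mu_\fb^-$ when $\fb=\cO$ or $\fb=\fq^{-1}$. If $\phi$ is one of these four functions and $\phi^\gamma(v)=\Nm\gamma\cdot\phi(v/\gamma)$, define
\begin{equation}\label{E:lift}
\tA(\phi^\gamma)(\gamma\xi)=\tA(\phi)(\xi)+2\pi i\,\kappa(\phi)\Log\bar\gamma .
\end{equation}
Then $\widetilde A=\tA+2\pi i\kappa\Log(2\pi iw)$ is unchanged when $\phi$, $\xi$ and $z$ are transported simultaneously by $\gamma\in\Q^\times x^\Z$. For an admissible lattice $L$, we put
\[
\cK(L)=I_L-\{\tA,\cA\}_2 .
\]
This quadratic form may depend on $z^0$. We suppress $z^0$ from the notation, and always transport it together with $L$.

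To keep track of denominators, fix an admissible $L=\fc L_\ba$. For a prime of $K$ above $p$, normalize the valuation by $\ord p=1$. Extend it to the Gauss valuation on $K(\xi)$, in the coordinates given by a basis of $L$. We say that a series $Z=\sum_{d\ge-n}Z_d$ of homogeneous rational functions has \emph{type} $n$ if, for all $d$ and all primes, $(2\pi i)^{-d-n}Z_d$ lies in $K(\xi)$ and
\[
\ord\big((2\pi i)^{-d-n}Z_d\big)\ge-(d+n)\Big(\ord144+\frac1{p-1}\Big).
\]
Types add under multiplication. For homogeneous functions of degree $2$, we write $Q\equiv Q'$ if $N_0(2\pi i)^{-6}(Q-Q')$ lies in $K(\xi)$ and has nonnegative valuation at all primes, where
\[
N_0=2^{31}3^{16}5^27=6\cdot144^6\cdot2^63^35^27 .
\]
Thus $Z_2/6\equiv0$ whenever $Z$ has type $4$.

By a \emph{unimodular symbol} for a lattice of rank $n$ we mean a form $d\log\ell_1\wedge\dots\wedge d\log\ell_n$, where $\ell_1,\dots,\ell_n$ is a basis of the dual lattice. For arbitrary rational linear forms $\ell_i$, such a product is an integer combination of unimodular symbols, by the algorithm of Ash and Rudolph \cite{AR}. We identify a form of top degree with a function by evaluating it on an oriented basis of the lattice. This accounts for the covolumes in $\mu_\fb$ and $\mu_L$.

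\begin{lemma}\label{L:type}
Let $\phi$ be a test function occurring in \eqref{E:dec}. As $\varepsilon\to0^+$, the series $A^0(\phi)$ and $A(\phi)-\widetilde A(\phi)$ have type $2$. The latter remains true if $A$ is formed with any other rational linear form in place of $k$. The series $W^0$, and the sum over $L$ of any unimodular symbol, have type $4$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear form with coefficients in $K$ that takes the value $1$ on $L$, and suppose that $48\ell$ maps $L$ into $\cO$. The $m$th Taylor coefficients of $e^y$ and of $y/(e^y-1)$ have valuation at least $-m/(p-1)$. Hence
\begin{equation}\label{E:type1}
\pi i,\qquad\frac1\ell,\qquad \frac{2\pi i\,\e(-\theta\ell)}{1-\e(-\ell)}\quad(3\theta\in\Z)
\end{equation}
have type $1$. By \eqref{E:cot}, the sum of a unimodular symbol, possibly twisted by $\psi$, is a product of factors of the last kind. This proves the claim about unimodular symbols.

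Every ideal $\fb$ in \eqref{E:dec} satisfies $2\fq\fc\subset\fb\subset\fc$. Let $\omega$ be the least positive rational number in $2\fq\fc$. Admissibility gives $48\fc\subset\omega\cO$. Therefore we may take for $\ell$ any primitive form on $\fb$, or the form $\alpha/\omega'$, where $\omega'$ generates $\fb\cap\Q$. This gives the claim for $A^0$.

For $W^0$, decompose $1/(\lambda_1\lambda_2)$ and $1/(\lambda_2\lambda_3)$ into unimodular symbols for the lattice $L\cap\{k_1=k_2=0\}$, which contains $\omega\Z^2$. This gives two factors \eqref{E:type1} in which $\ell$ is an integer combination of $\alpha_1/\omega$ and $\alpha_2/\omega$. The remaining factor is an integer multiple of $1/(\ell\ell')$, with $\ell$ and $\ell'$ primitive on $L$.

Finally, $a$ corresponds to $d\log\lambda\wedge d\log k$. Replacing $k$ by another rational form $k'$ changes it by $d\log k\wedge d\log k'$, and so changes $A$ by a series of type $2$. If $\fb=\gamma\cO$ or $\gamma\fq^{-1}$, we may therefore use $k'(v)=k(v/\gamma)$. With this choice, \eqref{E:A1} and \eqref{E:lift} show that $A-\widetilde A$ is the sum of a term $A^0$, a term $r$ and an integer multiple of $2\pi^2$. These have type $2$ by \eqref{E:type1}, because $6\fc\subset\gamma\cO$.
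\end{proof}

The source of our relations is the next lemma. Take finitely many pairwise non-proportional $K$-linear forms on $K^2$. Take also a family of oriented triples $F$ of these forms, in which every oriented edge occurs as often as its reverse. For each $F$, rescale the three forms so that their sum is zero, and use them to define $f^F$ and $a_i^F$. For each form, fix one more rescaling, independent of $F$, and use it to define $a_i^*$.

\begin{lemma}\label{L:res}
For any lattice in $K^2$, the differential form
\[
\sum_F\Big(f^F-\sum_{i\in F}a_i^*\wedge(a^F_{i+1}-a^F_{i-1})\Big)
\]
is an integer combination of unimodular symbols.
\end{lemma}

\begin{proof}
For $F=(1,2,3)$, put $x_i=d\log\lambda_i$ and $y_i=d\log k_i$. Then $a_i^F=x_iy_i$ and
\[
f^F=x_1x_2y_2y_3-x_2x_3y_1y_2,\qquad y_1y_2+y_2y_3+y_3y_1=0.
\]
On the hyperplane $\lambda_2=0$ of $K^2\otimes_\Q\C$ we have $x_1=x_3$. There $y_2$ restricts to $\bar x_2=d\log\bar\lambda_2$, whatever the rescaling. So the residue of $f^F$ along this hyperplane is $\bar x_2(a_3^F-a_1^F)$, and the residue of the whole summand is $\bar x_2(a_3^*-a_1^*)$. These residues cancel in the sum over $F$, and likewise along every $\lambda_i=0$.

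By the deletion--restriction sequence for the integral algebra of logarithmic forms of an arrangement \cite[Ch.~3]{OT}, the sum lies in the algebra generated by the remaining forms $d\log k_i$. These come from rational linear forms, so \cite{AR} applies.
\end{proof}

Now put $v_4=v_1+xv_3$. Let $M_0$ be the identity, and define
\[
M_1v=(xv_3,-v_4,v_1),\quad M_2v=(v_4,\bar xv_3,v_2),\quad M_3v=\Big(-v_2,\frac{\bar x}xv_1,-\frac{v_4}x\Big).
\]
Up to scalars, these maps permute $v_1,\dots,v_4$ by the Klein four-group. The triples $M_nv$ are the four oriented faces of a tetrahedron. Checking at $\fp$, $\bar\fp$ and $\fq$, one finds for $m=0,1$ that
\begin{equation}\label{E:ML}
\begin{gathered}
M_1L_{m,0,1}=\fp^mL_{1-m,0,0},\qquad M_2L_{m,0,1}=L_{m,1,0},\\
M_3L_{m,0,1}=\fp^{m-1}L_{1-m,1,1}.
\end{gathered}
\end{equation}
Let $T\subset\C$ be the triangle with vertices $0,1,x$, let $d^2y$ denote area, and put
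\[
\cH(L)=4i\vol v_3(L)\iint_T\big(\partial_\alpha\partial_{\hat\beta}\tA_4(\mu_{\fb_3})\big)(\alpha_1+y\alpha_3,\ \hat\beta_1+\bar y\hat\beta_3)\,d^2y ,
\]
the derivatives being taken in the coordinates $(\alpha,\hat\beta)$.

\begin{proposition}\label{P:rel}
If $\gamma\in\Q^\times x^\Z$ and both $L$ and $\gamma L$ are admissible, then
\begin{equation}\label{E:K1}
\cK(\gamma L)(\gamma\xi)\equiv\cK(L)(\xi).
\end{equation}
If $L=L_{m,0,1}$ or $L=\fq L_{m,0,1}$, then
\begin{equation}\label{E:K2}
\sum_{n=0}^3\cK(M_nL)(M_n\xi)\equiv-\sum_{n=0}^3\cH(M_nL)(M_n\xi).
\end{equation}
\end{proposition}

\begin{proof}
For \eqref{E:K1}, apply Lemma~\ref{L:res} to the triples $v$ and $\gamma v$, with opposite orientations. For \eqref{E:K2}, apply it to the four triples $M_nv$. Summing over $L$ and using Lemma~\ref{L:type}, we see that $\sum_F(W^F-\{A^*,A^F\})$ has type $4$. Write
\[
\{A^*,A^F\}=\{\widetilde A,A^F\}+\{A^*-\widetilde A,\widetilde A\}+\{A^*-\widetilde A,A^F-\widetilde A\}.
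\]
The middle terms cancel edge by edge in the sum over $F$, because $\widetilde A$ is equivariant. Twice the last term has type $4$. Hence $\sum_F(W^F-\{\widetilde A,A^F\})_2\equiv0$.

For each face, the definition of $I_L$ gives
\[
\big(W-\{\widetilde A,A\}\big)_2=I_L+\big(\Pi(A^1)-\{\widetilde A,A^1\}+W^0+\{A^1-\widetilde A,A^0\}\big)_2 .
\]
The last two terms are $\equiv0$ by Lemma~\ref{L:type}. The remark before Lemma~\ref{L:I} gives $\{\widetilde A,A^1\}_2=\{\tA,\cA\}_2$, and by parity $\Pi(A^1)_2=\Pi(\cA_4)$.

We claim that $\Pi(\cA_4)\equiv\Pi(\tA_4)$. By the proof of Lemma~\ref{L:type}, the polynomial $(\cA_4-\tA_4)(\mu_{\fb_i})$ becomes integral in a basis of $\fc$ after multiplication by $N_0(2\pi i)^{-6}/6$. For $b\in\fb$, the lattice $\fb\otimes\cO$ contains the point
\begin{equation}\label{E:point}
b\otimes3x-3xb\otimes1,\qquad\text{at which }\alpha=0\text{ and }\beta=-12\bar b .
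\end{equation}
So for $b,b'\in\fb=v_i(L)$, the operator $12\bar b\,\partial_\beta$ preserves integrality, and $b'/\alpha_i$ has nonnegative valuation. The products $b'\bar b$ generate the ideal $(\Nm\fb)$. Finally, the operation $2\int_0^1ds$ on a cubic polynomial introduces a denominator dividing $6$. This proves the claim.

We have shown that $\sum_F(\cK+\Pi(\tA_4))^F\equiv0$. The expression $\Pi(\tA_4)$ is unchanged when $L$ and $\xi$ are multiplied by $\gamma$, and \eqref{E:K1} follows.

In the tetrahedron, the forms $v_1$, $-v_2$, $v_4$ are $v_1+yv_3$ with $y=0,1,x$. So the three terms of $\sum_F\Pi(\tA_4)^F$ that belong to the vertex $3$ add up to
\[
-\frac{2\vol v_3(L)}{\alpha_3}\oint_{\partial T}\big(\partial_{\hat\beta}\tA_4(\mu_{\fb_3})\big)(\alpha_1+y\alpha_3,\ \hat\beta_1+\bar y\hat\beta_3)\,d\bar y .
\]
By Stokes' theorem this equals $\cH(L)$. The maps $M_n$ bring each of the other vertices to the third position, and we obtain \eqref{E:K2}.
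\end{proof}

\section{Proofs of the main results}\label{S:main}
For a quadratic form $Q$ in $\xi$ and a triple $b=(b_1,b_2,b_3)$, let $b(Q)$ be the number obtained by setting $\alpha_i=0$ and replacing $\beta_i^2$ by $b_i$. Thus $\beta_1\beta_2$ is replaced by $(b_3-b_1-b_2)/2$. Put
\[
[\ba;b]_\fc=\frac{\Nm\fc}{(\cO^2:L_\ba)}\,b\big(\cK(\fc L_\ba)\big),\qquad \Delta^j[\ba;b]=[\ba;b]_{\fp^j}-[\ba;b]_{\fp^j\fq}.
\]
By linearity, we allow the $b_i$ to be Laurent polynomials in $\Delta$. With
\[
b_0=(1-\Delta)b_1+(1-\Delta^{-1})b_2-b_3,
\]
define for $m=0,1$
\begin{align*}
R_m(b)={}&[m,0,1;\,b_1,b_2,b_3]+\tfrac29\big(\tfrac\Delta8\big)^m[1-m,0,0;\,-2\Delta^{-1}b_3,2b_0,3b_1]\\
&+\tfrac29[m,1,0;\,2b_0,-2\Delta b_3,3b_2]+\big(\tfrac\Delta8\big)^{m-1}[1-m,1,1;\,b_2,\Delta^2b_1,-\Delta b_0].
\end{align*}
We shall use
\begin{align*}
R_0&=R_0(\Delta^{-1},\ -\Delta,\ \Delta^{-1}-\Delta),&&\text{for which }b_0=0,\\
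R_1&=R_1(13+13\Delta^{-1},\ 16+16\Delta,\ 27-3\Delta^{-1}),&&\text{for which }b_0=3\Delta-27,
\end{align*}
and the combination
\[
\Theta=\tfrac{15}2(\Delta-1)R_0+R_1 .
\]
It involves only powers $\Delta^j$ with $|j|\le3$, and its coefficients lie in $\frac1{12}\Z$. We evaluate $\Theta$ in two ways. In the first, each term carries the direction $z^0$ that it receives from Proposition~\ref{P:rel}. The second is valid for all choices of directions.

\begin{lemma}\label{L:one}
Let $N_1=2^{45}3^{21}5^27$. Then
\[
\Theta\in\frac{25}{18}(u-1)\pi^2H^-+\frac{(2\pi i)^6}{N_1}\cO .
\]
\end{lemma}

\begin{proof}
Suppose that $Q$ is a quadratic form with $Q\equiv0$ for the lattice $\fc L_\ba$. By \eqref{E:point}, $Q$ takes values in $(2\pi i)^6N_0^{-1}\cO$ when $\alpha_1=\alpha_2=0$ and $\beta_1,\beta_2\in24\fq\bar\fc$. Since $(\cO^2:L_\ba)$ divides $12$, we get for integral $b$
\[
\frac{\Nm\fc}{(\cO^2:L_\ba)}\,b(Q)\in\frac{(2\pi i)^6}{2^93^4N_0}\,\fc\bar\fc^{-1}.
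\]
The ideal $8\fc\bar\fc^{-1}$ is integral, and $N_1=12\cdot8\cdot2^93^4N_0$. At $\Delta=u$, the two triples $b$ that define $\frac{15}2(\Delta-1)R_0$ and $R_1$ lie in $\frac18\cO^3$. So all errors below lie in $(2\pi i)^6N_1^{-1}\cO$.

By \eqref{E:K1}, we may replace $[\ba;b]_{\gamma\fc}$ by $(\gamma/\bar\gamma)[\ba;b]_\fc$. Since $(x)=\fp\fq^{-1}$ and $x/\bar x=-u$, this means that we may replace $\Delta$ by $u$. When all $\alpha_i$ vanish, we have
\[
\beta_4^2=x\beta_1^2+\bar x\beta_2^2-\tfrac23\beta_3^2,
\]
which corresponds to $b_4=2b_0/3$. In view of \eqref{E:ML}, $R_m(b)$ is then the left-hand side of \eqref{E:K2}, written in the bracket notation.

It remains to compute the right-hand side. Let $h(\fb)$ be the coefficient of $\alpha\hat\beta^3$ in $\tA_4(\mu_\fb)$. For $\fb=\cO=\Z+12\tau_1\Z$ and $\fb=\fq^{-1}=\Z+4\tau_1\Z$ we have
\[
h(\fb)=\vol\fb\sum_{v\in\fb,\ k\ne0}\Big(\frac1{\lambda^2k^4}+\frac{48}{\delta\lambda k^5}\Big).
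\]
Summation over $j$ gives
\[
h(\cO)=-\frac{8\pi^2}{12^3}H(3x),\qquad h(\fq^{-1})=-\frac{8\pi^2}{4^3}H(x).
\]
By \eqref{E:lift}, $(\Nm\fb)^2h(\fb)$ is multiplied by $\gamma/\bar\gamma$ when $\fb$ is multiplied by $\gamma$. In particular, $h(\cO)-9h(\fq)=\pi^2H^-/72$.

The triangle $T$ has area $\sqrt{15}/12$. The mean value of $(\beta_1+\bar y\beta_3)^2$ over $T$ is $(\beta_1^2+\beta_2^2+\beta_4^2)/3-\beta_3^2/18$. So if $\cK$ is replaced by $\cH$, then $[\ba;b]$ becomes $\delta\pi^2H^-/108$ times
\[
\nu([\ba;b])=u^{n_1-n_2}8^{-n_1-n_2}\big((10-4u)b_1+(10-4u^{-1})b_2-5b_3\big).
\]
The first term, the two middle terms together, and the last term of $R_0$ give
\[
\nu(R_0)=\tfrac52\delta-\tfrac12\delta-\tfrac14\delta=\tfrac74\delta .
\]
The four terms of $R_1$ give
\[
\nu(R_1)=\frac{93u-27}8-\frac{191(1+u)}{12}-\frac{41(1+u)}{24}+\frac{93-27u}8=-\frac{75}8(1+u).
\]
Since $1+u=\delta(u-1)/3$, we obtain $\nu(\Theta)=10\delta(u-1)$. Multiplying by $-\delta\pi^2H^-/108$ gives the lemma.
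\end{proof}

\begin{lemma}\label{L:two}
We have $\displaystyle\Im\Theta=\frac{20\pi^2}{81}\Im\Psi(\tau_1)$.
\end{lemma}

\begin{proof}
Let $I(\tau)$ be the function obtained from $\Theta$ by replacing each $\cK(L)$ by $I_L(\tau)$. By Lemma~\ref{L:I}, it is periodic and has a real constant term. So it is determined up to a real constant by its third derivative.

\emph{Step 1: reduction to symbols.} Each of $\cA$, $\nabla\cA$, $B$ and $\tA$ preserves parity. Hence the part of degree $2$ of a bracket of two of them consists of two kinds of products: those of degrees $(2,0)$ on even test functions, and those of degrees $(1,1)$ on odd ones. Write $\mu_L^{i,i'}$ for $\mu_L$ as a function of $(v_i,v_{i'})$. Define the \emph{even symbol} of $(L,b)$ to be the even part of
\[
\sum_ib_i\big(\mu_L^{i,i+1}-\mu_L^{i,i-1}\big).
\]
Define the \emph{odd symbol} to be $b_3-b_1-b_2$ times the antisymmetrization of the last term of \eqref{E:dec}. Then $b(\{\tA,\cA\}_2)$ is a linear function of the two symbols. By \eqref{E:ode}, so is the third derivative of $b(I_L)$.

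To make this explicit, suppose that the even symbol is $\phi\otimes\phi'$ and that the odd symbol vanishes. Put
\[
E=\sum_{v\ne0}\phi(v)\lambda(v)^{-4},\qquad G=\cA_2(\phi)\big|_{\alpha=0,\,\beta=1},\qquad \Lambda=\cA_0(\phi'),\qquad B_0=B_0(\phi').
\]
We have $\nabla\cA_2(\phi)=-3\alpha^2(E-E(i\infty))$ and $B_2(\phi)=-3\alpha^2E(i\infty)$. If a quadratic form $Q$ satisfies $\nabla Q=\alpha^2g(\tau)$, then its coefficient of $\beta^2$ has third derivative $2g$. So \eqref{E:ode} gives
\begin{equation}\label{E:third}
\frac{d^3}{d\tau^3}\Big(b(I_L)+G(\Lambda+2B_0\tau)\Big)=-12E(\Lambda+B_0\tau)+12E(i\infty)B_0\tau .
\end{equation}

By homogeneity, \eqref{E:A0} and \eqref{E:lift}, symbols may be computed modulo the following rules. In the first factor, $\Nm\fb\cdot\mu_\fb$ depends only on $\fb$ modulo $\Q^\times$. In the second factor, functions of mean zero are invariant under $\phi\mapsto\phi^\gamma$ for $\gamma\in\Q^\times$. In the odd symbol, $(\psi-\bar\psi)1_{2\fb}$ may be replaced by $-\frac18(\psi-\bar\psi)1_\fb$.

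\emph{Step 2: the odd symbol of $\Theta$ vanishes.} Only lattices with $n_3=1$ contribute. In $R_0$, the odd part for $L_{0,0,1}$ is symmetric, and the term with $L_{1,1,1}$ has $b_3-b_1-b_2=0$. By the third rule, $\Delta$ times the odd part for $L_{0,1,1}$ is minus the odd part for $L_{1,0,1}$. So the odd symbol of $R_1$ is a multiple of
\[
(b_3-b_1-b_2)+(b_0+\Delta^{-1}b_2+\Delta b_1)=0 .
\]

\emph{Step 3: the even symbol of $\Theta$.} Let $P_n$ act on the functions $\Nm\fb\cdot\mu_\fb$ in the first factor by $\fb\mapsto\fp_n\fb$. Let $X_n$ act in the same way on the functions $\mu_\fb$ in the second factor. Put $P=P_1$, $X=X_1$ and $Y=X_3$. Then $P_2=P^{-1}$, $P_3^2=1$ and $\Delta=PX$. Let
\[
g_n=\frac{P_n}{(\Nm\fp_n)^2},\quad l_n=\frac{X_n}{\Nm\fp_n},\quad d_n=\frac{(1-g_n)(1-X_n)}{\Nm\fp_n-1},\quad e_n=l_n+d_n .
\]
By \eqref{E:dec}, the even symbol of $[\ba;b]$ is the result of applying
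\[
(1-P_3Y)\sum_ib_i\,g_i^{n_i}\big(l_{i+1}^{n_{i+1}}e_{i-1}^{n_{i-1}}-e_{i+1}^{n_{i+1}}l_{i-1}^{n_{i-1}}\big)
\]
to $\mu_\cO\otimes\mu_\cO$. The sum is a combination of $d_1,d_2,d_3$. By the second rule, we may put $X_2=X^{-1}$, $Y^2=1$ and $P_3=-Y$ in its coefficients. Omitting the factor $1-P_3Y$, we find for $R_0$
\[
\tfrac23P^{-1}(Y-X^{-1})d_1+\tfrac23P(Y-X)d_2+(P-P^{-1})(X-X^{-1})d_3,
\]
and for $R_1$
\begin{multline*}
\Big(\frac{b_3}9(Y-X)+\frac{b_2}3(Y-X^{-1})\Big)d_1+\Big(\frac{b_0}9P(XY-1)-\frac{b_2}3(Y-X)\Big)d_2\\
-(X-X^{-1})\Big(\frac{\Delta b_1}4+\frac{b_2}2\Big)d_3 .
\end{multline*}
All these coefficients vanish at $X=Y=1$. So the same substitutions are allowed inside the $d_n$, which become
\[
d_1=(1-X)\Big(1-\frac P4\Big),\quad d_2=(1-X^{-1})\Big(1-\frac1{4P}\Big),\quad d_3=\frac49(1-Y).
\]
Put
\[
T_+=(P+P^{-1}-\tfrac12)(2-X-X^{-1}),\qquad T_-=(P-P^{-1})(X-X^{-1}).
\]
Expanding the two expressions above, we get the following values.
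\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 & Y=1 & Y=-1\\ \hline
R_0 & \frac23T_+ & \frac29T_-\\
R_1 & -\frac53(\Delta-1)T_+ & -\frac53(\Delta-1)T_-
\end{array}
\]
Therefore the even symbol of $\Theta$ is $\frac53(P\phi\otimes X\phi'-\phi\otimes\phi')$, where
\[
\phi=(1-P_3)(P+P^{-1}-\tfrac12)\mu_\cO,\qquad \phi'=(1+Y)(2-X-X^{-1})\mu_\cO .
\]

\emph{Step 4: $\Theta=I(\tau_1)$.} By \eqref{E:lift}, the coefficient of $\beta^2$ in $\tA_2(P^j(1-P_3)\mu_\cO)$ is proportional to $u^j$. Since $u+u^{-1}=1/2$, this coefficient vanishes for $\phi$ and $P\phi$. Similarly, $\tA_0(X^j(1+Y)\mu_\cO)$ is an affine function of $j$, so $\tA_0$ vanishes on $\phi'$ and $X\phi'$. Hence the terms $\{\tA,\cA\}_2$ contribute nothing to $\Theta$.

\emph{Step 5: identification of $I$.} The form $\lambda$ maps $\fq^{-1}$, $\fp\fq^{-1}$, $\bar\fp\fq^{-1}$, $\fp^2\fq^{-1}$ to the lattices with bases
\[
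(1,4\tau),\qquad(2,4\tau),\qquad(2,4\tau+1),\qquad(4,4\tau+2).
\]
The lattices for $\cO$, $\fp$, $\bar\fp$, $\fp^2$ are obtained by replacing $\tau$ by $3\tau$.

For the symbol $\phi\otimes\phi'$, the functions $E$, $iG$ and $i\Lambda$ are therefore power series in $q^4$ with real coefficients, and $B_0$ is real. By \eqref{E:third}, its contribution to $I$ is also a real power series in $q^4$. This is real at $\tau_1$, because $\e(4\tau_1)=\e(x)$ is real.

For the symbol $P\phi\otimes X\phi'$ we use the identities
\begin{gather*}
E_4(\tau+\tfrac12)=-E_4(\tau)+18E_4(2\tau)-16E_4(4\tau),\\
\prod_{n\ge1}(1-(-q)^n)=\prod_{n\ge1}\frac{(1-q^{2n})^3}{(1-q^n)(1-q^{4n})}.
\end{gather*}
They give
\[
E=-\frac{\pi^4}{108}\cE,\qquad G=\frac{\pi i}{144}S,\qquad \Lambda=\frac{2\pi i}3\rho,\qquad B_0\tau=-\frac{2\pi i}3U .
\]
With these values, \eqref{E:third} is equation \eqref{E:Psi} with $27\,b(I_L)/(4\pi^2)$ in place of $\Psi$. Hence $\Im I(\tau_1)=\frac53\cdot\frac{4\pi^2}{27}\Im\Psi(\tau_1)$.
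\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We have $\Im u=-\sqrt{15}/4$ and $\Im\cO=\frac12\sqrt{15}\,\Z$. So Lemmas~\ref{L:one} and \ref{L:two} give
\[
-\frac2{\sqrt{15}}\Im\Psi(\tau_1)\in\frac{45}{16}H^-+\frac{\pi^4}N\Z,\qquad N=\frac{5N_1}{1296}=2^{41}3^{17}5^37<3\cdot10^{23}.
\]
Since $c_{5,1}=15C_5/4$ and $3840$ divides $N$, Proposition~\ref{P:mod} shows that the number
\[
r_0=\frac1{\pi^4}\Big(\frac{15C_5}{4\Omega}-\frac{45}{16}H^-\Big)
\]
lies in $N^{-1}\Z$. So does $73/4032$. With errors less than $10^{-25}$, we have
\begin{align*}
C_5&=0.66575\,98001\,99937\,42831\,57338,\\
\Omega&=1.07051\,07798\,57862\,14296\,52109,\\
H^-&=0.20215\,11055\,06131\,66502\,13870 .
\end{align*}
The first value is the one computed in \cite{BBC}. It can also be obtained from the geometrically convergent series in Proposition~\ref{P:mod}. For the third, sixteen terms of the series in $\e(x)=-0.01732\ldots$ suffice.

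These values give $|r_0-73/4032|<10^{-25}<1/N$. Hence $r_0=73/4032$, which is the assertion of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Put $C=\pi\Omega/(8\sqrt{15})$. It is known \cite{BBBG,Zh18} that
\[
\int_0^\infty yI_0^2K_0^3\,dy=\frac{\sqrt{15}\,\pi}2C,\qquad \int_0^\infty y^3I_0^2K_0^3\,dy=\frac{2\sqrt{15}\,\pi}{225}\Big(13C+\frac1{10C}\Big).
\]
Solving \eqref{E:BM} for $c_{5,3}$ gives the first statement. Any three distinct odd moments of $K_0^5$ satisfy an inhomogeneous linear relation with nonzero rational coefficients \cite[(1.3)]{Dia}, and this gives the second.
\end{proof}

\section{Final remarks}
The numerical step in the proof of Theorem~\ref{T:main} only selects one point of the discrete set $N^{-1}\Z$. In principle it could be avoided by adding up the Bernoulli terms discarded in Section~\ref{S:CM}. We have not done this, and the denominator $4032$ shows that our bound $N$ is far from sharp.

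One should not expect a formula for $C_5$ in terms of gamma values alone. Under certain hypotheses on periods, Diaz \cite{Dia} shows that $C_5$ is transcendental over the field generated by the periods of smooth projective varieties.

Zhou \cite{Zh26} has written $L(f_{15},4)$ in terms of Eichler integrals of weight $6$ Eisenstein series. We regard $H^-$ as a refinement of this $L$-value, in the same way that the enhanced zeta values of Zagier and Gangl \cite{ZG} refine the partial zeta values of an imaginary quadratic field.

The evaluation of $C_6$ remains open. The modular form attached to it has weight $4$ and level $6$ and does not have complex multiplication, so the relation \eqref{E:K2} has no evident counterpart in that case.

\end{document}
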